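\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E\,}
\newcommand\Prob{\mathbb P}
\newcommand\Cl{\mathcal C}
\newcommand\eps{\varepsilon}
\newcommand\Err{\mathrm{Err}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Strong consensus in the high-dimensional Deffuant model\\ for all confidence bounds $\theta\ge\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Deffuant model, neighboring individuals move their opinions towards each other, provided these differ by at most a confidence bound $\theta$. For independent initial opinions that are uniform on $[0,1]$, the threshold for consensus is conjectured to be $\frac12$ on every lattice. This is known on $\Z$. In higher dimensions, only local agreement was known, and only for $\theta>\frac34$. We prove the consensus half of the conjecture in high dimensions: for every step size and all large $d$, all opinions on $\Z^d$ converge almost surely to $\frac12$ whenever $\theta\ge\frac12$. The value $\theta=\frac12$ is included, and our bound on the speed of convergence does not depend on $\theta$.
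\end{abstract}

\section{Introduction}

\paragraph{Background.}
Bounded confidence models describe populations in which people listen only to those who do not disagree with them too much. The model of Deffuant et al.\ \cite{Model} is one of the standard examples, see the survey \cite{surv}. The basic question is how much tolerance is needed for everybody to agree in the end. Gantert, Heydenreich and Hirscher \cite{GHH} point to lattices of dimension greater than one as the main gap in the rigorous theory. This gap is the subject of the present paper.

\paragraph{The model.}
Fix $\mu\in(0,\frac12]$ and $\theta>0$. The sites $x\in\Z^d$ start with i.i.d.\ $\mathrm{unif}([0,1])$ opinions $\eta_0(x)$. Each nearest-neighbor edge carries an independent Poisson clock of rate one. When the clock of $xy$ rings at time $t$ and $|\eta_{t-}(x)-\eta_{t-}(y)|\le\theta$, we set
\[
\eta_t(x)=(1-\mu)\eta_{t-}(x)+\mu\eta_{t-}(y),\qquad \eta_t(y)=(1-\mu)\eta_{t-}(y)+\mu\eta_{t-}(x).
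\]
Otherwise nothing happens.

\begin{definition}
There is \emph{weak consensus} if $\eta_t(x)-\eta_t(y)\to0$ for all neighbors $x,y$, and \emph{strong consensus} if all opinions converge to a common limit.
\end{definition}

The two notions are different: the circle-valued compass model on $\Z$ reaches weak consensus in mean but no strong consensus \cite{GHH}.

\paragraph{Previous work.}
On the basis of simulations, Fortunato \cite{Fortunato} conjectured that the threshold for consensus is $\frac12$, whatever the network. Lanchier \cite{Lanchier} proved this on $\Z$, and H\"aggstr\"om \cite{SAD} showed that the consensus for $\theta>\frac12$ is strong. H\"aggstr\"om's proof finds sites whose opinions stay close to $\frac12$ under \emph{every} sequence of updates. For $d\ge2$ there are no such sites \cite{Water}. Using an energy argument, H\"aggstr\"om and Hirscher \cite{HH} obtained weak consensus on $\Z^d$ for $\theta>\frac34$. For $d\ge2$, strong consensus was known only in the linear case $\theta\ge1$, by work of Gantert and Vilkas \cite{GV} (in $L^2$) and of Elboim, Peres and Peretz \cite{EPP} (almost surely).

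\paragraph{Our result.}
In high dimensions we obtain strong consensus on the entire conjectured range, including its endpoint.

\begin{theorem}\label{main}
For every $\mu\in(0,\frac12]$ there is $d_0=d_0(\mu)$ such that for all $d\ge d_0$ and all $\theta\ge\frac12$, almost surely
\[\lim_{t\to\infty}\eta_t(x)=\tfrac12\quad\text{for all }x\in\Z^d.\]
More precisely, for all $t$ larger than a constant that does not depend on $\theta$,
\[
\Prob\Big(|\eta_s(0)-\tfrac12|>e^{-\sqrt{\log s}}\text{ for some }s\ge t\Big)\le\exp\big(-(\log t)^{4/5}\big).
\]
\end{theorem}

\begin{remark}
The dimension $d_0$ does not depend on $\theta$, but it is very large. We do not prove the other half of the conjecture, namely that there is no consensus for $\theta<\frac12$.
\end{remark}

\paragraph{Idea of the proof.}
If $d$ is large, most opinions quickly get close to $\frac12$. Combined with \cite{HH}, this gives weak consensus for $\theta>\frac12+o(1)$ as $d\to\infty$. The difficulty lies in reaching $\frac12$ in a fixed dimension. Individuals with opinions very close to $0$ or $1$ hold out for arbitrarily long times. However small their density, they could end up forming thin walls around huge cells, and such walls can prevent consensus forever.

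We first exclude large walls up to time $\exp(d^A)$ by a Peierls argument. As long as there are none, conservation of mass forces the opinions towards $\frac12$, so the surviving extremists thin out. It remains to show that a rare large disturbance cannot grow by feeding on them. The reason is that, for $\theta\ge\frac12$, an extremist gives in as soon as its surroundings pass the central opinion. A slowly rising disturbance therefore finds the energy of the extremist already dissipated, while a fast one loses more energy than it can gain.

The combination of a high-dimensional initial phase with a multiscale argument follows the pattern of Morris \cite{Morris} and Fontes, Schonmann and Sidoravicius \cite{FSS} for zero-temperature Ising dynamics. Unlike that model, ours is not monotone. From the theory of parabolic equations we borrow De Giorgi's iteration over levels, the exponential weights of Gaffney and Davies, and the truncations of Boccardo and Gallou\"et.

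\paragraph{Organization of the paper.}
Section \ref{prelim} collects tools, and Section \ref{early} treats the initial phase. Section \ref{heat} compares the model with the heat equation, and Section \ref{peierls} contains the Peierls argument. The induction over scales occupies Sections \ref{decay} to \ref{strong}. Open problems are listed in Section \ref{future}.

\section{Preliminaries}\label{prelim}

Throughout, $\theta\in[\frac12,1]$ and $d$ is large. The constants $c,C>0$ may depend on $\mu$ and on other parameters that are declared fixed, but never on $d$, $\theta$ or time. We ignore rounding. Distance means graph distance, $N[S]$ is the set $S$ together with its neighbors, and $\ip wF=\sum_xw(x)F(x)$. For a time horizon $T\ge e^d$ we write
\[L=\log T,\qquad E_\alpha=\exp(L^\alpha),\]
and we run the model on the $d$-dimensional torus $\T_T$ of side $T^2$.

\subsection{Energy}

Put $z_t=\eta_t-\frac12$. The \emph{gap} of a site is $\frac12-|z|$, and the site is \emph{hot} if $|z|>\frac14$. Let $O[s,t]$ be the set of sites that are hot at some time in $[s,t]$. An edge is \emph{open} if $|\nabla z|\le\theta$ and \emph{blocked} otherwise. A ring on an open edge is \emph{successful}. Every blocked edge has a hot endpoint, and a site can become hot only by meeting a hot neighbor.

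For $\lambda\ge0$ define
\[
f^\lambda=\mathrm{sgn}(z)(|z|-\lambda)_+,\qquad q^\lambda(e)=(\nabla f^\lambda(e))^2\,\mathbf 1_{\{e\text{ open}\}},\qquad q^\lambda(x)=\sum_{e\ni x}q^\lambda(e),
\]
and $q=q^0$. The \emph{$\lambda$-cost} of a ring on $e$ is the value of $q^\lambda(e)$ just before it. A ring changes $f^\lambda$ at each endpoint by at most the square root of its cost. The function $(|\cdot|-\lambda)_+^2$ is convex with $2$-Lipschitz derivative. Hence a successful ring on $xy$ replaces $f^\lambda(x)^2$ by at most
\begin{equation}\label{conv}
(1-\mu)f^\lambda(x)^2+\mu f^\lambda(y)^2-\mu(1-\mu)\,q^\lambda(xy).
\end{equation}
In particular, $\sum(f^\lambda)^2$ drops by at least $\mu$ times the cost. For $\lambda=0$ there is equality in \eqref{conv}, so for any weight $p$ the ring changes $\ip p{z^2}$ by
\begin{equation}\label{jump}
-\mu\,\nabla p\,\nabla(z^2)-\mu(1-\mu)\big(p(x)+p(y)\big)\,q(xy).
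\end{equation}
For every convex $\phi$, the quantity $\E\phi(z_t(0))$ is non-increasing, and its decrease is the expected loss of $\sum\phi(z)$ per site. This applies to
\[a(t)=\E|z_t(0)|\quad\text{and}\quad V(t)=\E z_t(0)^2,\]
and gives $\int_s^\infty\E q_t(0)\,dt\le CV(s)$.

Given a time interval, consider the space-time points with $|z|>\lambda$. Join them along time lines, and at each successful ring join all such points at its two endpoints just before and just after the ring. We call the resulting classes \emph{$\lambda$-components}. Each of them contains points at the start of the interval, its \emph{initial sites}.

\begin{lemma}\label{comp}
The rings in a $\lambda$-component with $n$ initial sites have total $\lambda$-cost at most $n/\mu$. If $\lambda\le\frac18$, each hot point of the component is within distance $4n$ of an initial site.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{conv}. By convexity, $|f^\lambda|$ restricted to the component is dominated by the linear evolution of its initial values under the successful rings. Under any sequence of such linear updates, a unit mass at $y$ puts mass at most $1/(\mathrm{dist}(x,y)+1)$ on $x$. This bound is due to Gollin et al.\ \cite{Tea}; see \cite[Sect.~2]{GV} for general $\mu$. Since $|f^\lambda|\ge\frac18$ at hot points, the second claim follows.
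\end{proof}

A \emph{chronological path} is a space-time path that crosses edges only when they ring. Suppose that at time $s$ some sites are declared \emph{pure} and the others \emph{impure}. A pure site becomes impure at its first successful ring with an impure site.

\begin{lemma}\label{trace}
If $x$ is impure at time $t>s$, there is a chronological path of impure sites from time $s$ to $(x,t)$ with the following property. Read backwards, $\frac12-z$ increases only at rings in which a site loses its purity, and there at most by the factor $1/\mu$. The same is true for $\frac12+z$.
\end{lemma}

\begin{proof}
Going backwards through a successful ring, move to the endpoint that was impure before it. If both were, take the one with the smaller value of $\frac12-z$.
\end{proof}

\subsection{Probabilistic tools}

The expected number of chronological paths with $n$ steps from a given site in time $u$ is $(2du)^n/n!$. So the probability of a path with $20du$ steps is at most $e^{-du}$. We refer to this as \emph{finite speed}. It lets us transfer local events between $\Z^d$ and large tori. Up to time $T$ the error is at most $e^{-T}$.

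Let $N$ be a sum of jumps in $[0,1]$ at ring times, with compensator $\Lambda$. Let $X$ be a martingale starting at $0$, with jumps of size at most $1/\alpha$ and predictable variation $W$. The usual exponential supermartingales, cf.\ \cite{Freedman}, give
\begin{align}
&\Prob(\exists t: N_t\ge m,\ \Lambda_t\le l)\le(el/m)^m,\qquad \Prob(\exists t:\Lambda_t\ge2N_t+2n)\le e^{-n},\label{poi}\\
&\Prob(\exists t: X_t\ge\alpha W_t+n/\alpha)\le e^{-n}.\label{mart}
\end{align}

\subsection{Small sets and blocks}

\begin{lemma}\label{small}
Fix $A$ and let $|S|\le d^A$.
\begin{enumerate}[(a)]
\item $S$ spans at most $C|S|\log d$ edges, and has at least $cd|S|/\log d$ neighbors.
\item There is a set $\overline S\supseteq S$ within distance $C$ of $S$ such that $|\overline S|\le2|S|$ and every site outside $\overline S$ has at most $d^{1/8}$ neighbors in $\overline S$.
\end{enumerate}
\end{lemma}

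\begin{proof}
If a coordinate hyperplane splits $S$ in two, the crossing edges form a matching. By induction, $S$ spans at most $\frac12|S|\log_2|S|$ edges. Applying this to $S$ and to $N[S]$ gives (a). For (b), let $S_0=S$, and let $S_{i+1}$ consist of the new sites with at least $d^{1/10}$ neighbors in $S_i$. By (a), $|S_{i+1}|\le d^{-1/20}|S_i|$. So the procedure stops after $20A+1$ rounds, and we take $\overline S=\bigcup_iS_i$.
\end{proof}

The \emph{layers} around $S$ are $U_0=\overline S$ and $U_{j+1}=\overline{N[U_j]}$. For fixed $j$ we have $|U_j|\le2(5d)^j|S|$.

An \emph{$r$-cluster} of a set is a class of the relation generated by ``distance at most $r$''. A \emph{cluster} is a $2$-cluster. The \emph{hull} of a set is its union with the finite components of its complement. On a torus we use this only for sets with small clusters. By the Loomis--Whitney inequality, the hull of $n$ sites has at most $n^{d/(d-1)}$ sites. The maximal hulls of clusters are called \emph{blocks}. Distinct blocks are at distance at least $3$.

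For a block $B$, let $\partial B$ be the set of sites outside $B$ within distance $2$ of it. We use two facts from Tim\'ar \cite{Timar}. First, the exterior vertex boundary of a finite connected set is a single cluster, so the hull of any set is the union of its blocks. Second, $\partial B$ is connected.

Choose $x_B\in\partial B$ in a translation-covariant way. For a function $F$, let $\tilde F$ equal $F(x_B)$ on each block $B$ and $F$ elsewhere. On an edge touching $B$ we have $|\nabla\tilde F|\le\sum_{e\subset\partial B}|\nabla F(e)|$. If all clusters have at most $M$ sites, it follows that
\begin{equation}\label{ext}
\sum_e|\nabla\tilde F(e)|^2\le(dM)^{10}\sum_{e\text{ touching no block}}|\nabla F(e)|^2 .
\end{equation}
Effective resistances in three-dimensional cubes are bounded. Changing three coordinates at a time, we get for every cube $Q$ and all $x,y\in Q$
\begin{equation}\label{res}
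(F(x)-F(y))^2\le Cd^2\sum_{e\subset Q}|\nabla F(e)|^2 .
\end{equation}

\begin{lemma}\label{screen}
Suppose that $\max_{\partial B}|z|+\sum_{e\subset B\cup\partial B}\sqrt{q(e)}\le y$. Then every site of $B$ with $|z|>y$ lies in the hull of $\{x\in B:|z(x)|>\theta-y\}$. All sites of the latter set have gap less than $y$.
\end{lemma}

\begin{proof}
Follow a simple path from $\partial B$ that avoids this set. Until it meets a blocked edge, $|z|\le y$ along it. The far end of a first blocked edge would have $|z|>\theta-y$, so there is none.
\end{proof}

\section{The initial phase}\label{early}

Let $\tau_1=(\log d)^3/d$, $\tau_2=(\log d)^8/d$ and $\delta=\frac1{10}$.

\begin{lemma}\label{conc}
Fix $A$. Let $t\le2\tau_2$, let $w$ and $F$ take values in $[0,1]$, and let $\|w\|_1\le d^A$. Then $X=\ip w{F(z_t)}$ satisfies
\[\Prob(|X-\E X|\ge m)\le2\exp\Big(-\frac{m^2}{(\log d)^C(\|w\|_1+m)}\Big).\]
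\end{lemma}

\begin{proof}
Let $\mathbf A$ be the adjacency matrix and $u_s=e^{s\mathbf A}w$. Counting chronological paths shows that changing $z_s(x)$ changes the conditional mean of $X$ by at most $u_{t-s}(x)$. For $s\le4\tau_2$ we have $e^{s\mathbf A}(x,y)\le Cs^{\mathrm{dist}(x,y)}$, and so
\[\|u_s\|_\infty\le C\sum_{j\le2A}(2ds)^j+Cd^As^{2A}\le(\log d)^C.\]
Also $\|u_s\|_2^2=\ip w{u_{2s}}$. Reveal the initial opinions one by one, and then the clocks in time order. The Doob martingale of $X$ has jumps at most $(\log d)^C$ and predictable variation at most $(\log d)^C\|w\|_1$. Apply \eqref{mart}.
\end{proof}

\begin{lemma}\label{var}
$V(\tau_1)\le\exp(-\log^2d)$.
\end{lemma}

\begin{proof}
With probability at least $c$, the first ring at the origin occurs before time $1/d$, is also the first ring of the partner, and involves values of opposite signs with moduli in $[\frac18,\frac14]$. Hence $a(1/d)\le\frac14-2c_0$ for some $c_0>0$. By symmetry, each of the intervals $\pm[0,\frac14-c_0]$ has probability at least $c$ at all later times. By Lemma \ref{conc}, each contains the values of $cd$ neighbors of the origin, except with probability $e^{-\sqrt d}$. On this event $q_t(0)\ge cd\,z_t(0)^2$: use the neighbors of opposite sign if $|z_t(0)|\le\frac14$, and those of equal sign otherwise. Thus $V'\le-cdV+Cde^{-\sqrt d}$ on $[1/d,\tau_1]$.
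\end{proof}

Sites with a small gap are counted by the convex functions
\[\phi_y(z)=\big(2-(\tfrac12-|z|)/y\big)_+ .\]
We have $\phi_y\ge1$ if the gap is at most $y$, and $\phi_y=0$ if it exceeds $2y$.

\begin{lemma}\label{kappa}
Fix $\kappa>0$. If $d$ is large, then $\E\phi_y(z_t(0))\le\kappa y$ for all $y\le1/d$ and $t\ge\tau_2$.
\end{lemma}

\begin{proof}
By monotonicity we may take $t=\tau/d$ with $\tau$ a large constant. Let $N$ be the number of rings met when exploring the history of $(0,t)$ backwards. It is dominated by a Yule process at time $2\tau$. If $\phi_y(z_t(0))>0$, one of the at most $N+1$ sites in the history has initial gap at most $2y$. So $\{N>n\}$ contributes at most $8y\,\E[N+1;N>n]$, which is at most $\kappa y/3$ for a large $n=n(\tau)$.

Suppose that $N\le n$ and that the origin has had a successful ring. Then $z_t(0)$ is a convex combination of at least two initial values, with weights at least $\mu^n$. These must all have gap at most $2y\mu^{-n}$, so this case contributes $O(y^2)$.

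Otherwise the origin has initial gap at most $2y$, which has probability $4y$, and at each of its rings the partner has the opposite sign. The second event can be read off the model with the origin deleted, which is independent of $z_0(0)$. As $d\to\infty$, the histories of the partners are disjoint with probability tending to one, since they consist of a tight number of steps in uniform directions. Given such clocks, the signs are independent and symmetric. So the contribution is at most $8y(e^{-\tau}+o(1))$.
\end{proof}

The Peierls argument needs large deviations at a rate that beats the entropy $\log d$ per site.

\begin{lemma}\label{multi}
Fix $A$ and $A'$. If $0\le w\le1$, $\|w\|_1\le d^A$ and $m\ge d$, then
\[\Prob\big(\ip w{(f^\delta_{\tau_2})^2}\ge m\big)\le d^{-A'm}.\]
\end{lemma}

\begin{proof}
Write $f=f^\delta$. We may assume $m\le d^A$. By Lemmas \ref{conc} and \ref{var}, applied to rescaled weights, the sites with $w<d^{-2A-2}$ contribute at most $2$, except with probability $2\exp(-d^{A+1})$. After enlarging $A$, it therefore suffices to bound the probability that $\sum_Uf_{\tau_2}^2\ge m/2$ for a set $U$ with $|U|\le d^A$. Let $U_j$ be the layers around $U$. Fix in turn $J$ large, $J'\gg J$, and $\eps>0$ small. Consider the following two conditions.
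\begin{enumerate}[(i)]
\item Every $S\subseteq U_{J'}$ with $|S|\ge\eps m$ has at least $cd|S|/\log d$ neighbors with values in $[0,\delta]$, and as many with values in $[-\delta,0]$.
\item $\sum_{U_{J'+1}}f^2\le m\,d^{0.6J'}$.
\end{enumerate}
By Lemmas \ref{small}(a), \ref{conc} and \ref{var}, and a union bound over $S$, they fail at a given time in $[\tau_1,2\tau_2]$ with probability at most $e^{-m\sqrt d}$. A failure persists for time $1/(d|U_{J'+1}|)$ with probability at least $c$. So both conditions hold throughout $[\tau_1,\tau_2]$, except with probability $d^Ce^{-m\sqrt d}$. We stop the process at a failure.

Let $c_j=\frac14\log d$ for $j<J$, and $c_j=d^{-0.7(j-J)}$ for $J\le j\le J'$. Put
\[v=\sum_jc_j\mathbf 1_{U_j},\qquad\bar v=\min(v,1),\qquad\Psi=\ip v{f^2}.\]
By \eqref{conv}, $\Psi$ can increase only at a ring between some $x\notin U_j$ and a site of $U_j$, and then by at most $c_jf(x)^2$. Each $x$ has at most $d^{1/8}$ such inward edges. By (ii), these rings contribute at most $e^\Psi(d^{0.9}\ip{\bar v}{f^2}+1)$ to the drift of $e^\Psi$.

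Now let $f(x)>0$. An edge from $x$ to a site with value in $[0,\delta]$ is open. Unless it is inward, a ring on it lowers $\Psi$ by at least $\mu v(x)f(x)^2$. The case $f(x)<0$ is symmetric. We apply (i) to the level sets of $\bar vf^2$, for each sign separately. Altogether, the drift of $e^\Psi$ is at most
\[e^\Psi\frac d{\log d}\big(C\eps m-c\ip{\bar v}{f^2}\big).\]
Since $\Psi\le J(\log d)\ip{\bar v}{f^2}$, this is at most $-c_1d\,\Psi e^\Psi/\log^2d$ whenever $\Psi\ge m\log d$. Put
\[\beta(t)=m\log d+\|v\|_1\exp\big(-c_1d(t-\tau_1)/\log^2d\big).\]
The process $e^{\Psi-\beta}$ starts below $1$. Its drift is non-positive when $\Psi\ge\beta$ and at most $d^C$ otherwise, so its mean is at most $d^C$. Finally, $\beta(\tau_2)\le m\log d+1$ and $\Psi\ge\frac J4(\log d)\sum_Uf^2$. Markov's inequality completes the proof.
\end{proof}

\section{Comparison with the heat equation}\label{heat}

We give a cluster $\Cl$ the weight $\|\Cl\|=(d|\Cl|)^{30}$, and we give its block the same weight. This absorbs all the polynomial factors that arise below from sums over a block and its boundary.

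\begin{definition}
Let $\varrho\le1$ and $\sqrt R\ge d^2(dM)^{30}/\varrho$. A subset of the torus is \emph{$(M,R,\varrho)$-sparse} if its clusters have at most $M$ sites and every function $F$ satisfies
\begin{equation}\label{sparse}
\sum_\Cl\|\Cl\|\max_{\mathrm{dist}(x,\Cl)\le2}F(x)^2\le\varrho\sum_xF(x)^2+\sqrt R\sum_e|\nabla F(e)|^2 .
\end{equation}
\end{definition}

Subsets of sparse sets are sparse. Let $P_s$ be the kernel of $e^{\mu s\Delta}$, where $\Delta F(x)=\sum_{y\sim x}(F(y)-F(x))$. Put
\[
I(p)(x)=\sum_{y\sim x}\frac{(p(x)-p(y))^2}{p(x)+p(y)},\qquad G=\sup_{s\le T}P_s+\int_0^T\big(|\Delta P_s|+I(P_s)\big)\,ds .
\]
The kernel $P_s$ is a product of one-dimensional kernels, and the standard estimates for these give, for $s\le T$,
\begin{equation}\label{kernel}
\|\nabla P_s\|_1\le\frac{Cd}{\sqrt{1+s}},\quad\int_0^T\|P_s\|_\infty ds\le C,\quad\|G\|_1\le CdL,\quad G(x)\le\frac{d^{Cd}}{(1+|x|)^d}.
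\end{equation}
Let $K$ be the probability kernel proportional to $e^{-|x|_\infty/R}$, so that $(CdR)^{-d}\le K(0)\le CR^{-d}$. For $F\ge0$, the function $K*F$ changes by a factor at most $e^{1/R}$ along an edge, and so by a bounded factor across a block. For a site $x$ let $p_s=K*P_s(\cdot-x)$. By convexity, $I(p_s)\le K*I(P_s)(\cdot-x)$. For a set with clusters $\Cl$, define
\[\Err(x)=\sum_\Cl\|\Cl\|\max_{y\in\Cl}K*G(y-x).\]
If the set is sparse, then \eqref{sparse} with $F=\sqrt{K*G(\cdot-x)}$ gives $\Err(x)\le C\varrho dL$.

\begin{lemma}\label{point}
Let $s_0\le t\le T$, $n\ge1$ and $\eps\in[1/R,1]$. With probability at least $1-2e^{-n}$,
\[\ip{p_{t-s}}{z_s^2}\le\ip{p_{t-s_0}}{z_{s_0}^2}+C\big(\Err(x)/\eps+\eps nK(0)\big)\]
for all $s\in[s_0,t]$ such that the clusters of $O[s_0,s)$ have at most $M$ sites. Here $\Err$ refers to that set.
\end{lemma}

\begin{proof}
Write $p=p_{t-s}$ and $D=\int\ip pq\,ds$. Let $N$ be the accumulated absolute value of the second term in \eqref{jump}. By \eqref{poi}, $D\le C(N+nK(0))$. The first term in \eqref{jump} is at most $Cp\sqrt q/R$ in modulus. By \eqref{mart} with $\alpha=cR/K(0)$, its compensated sum is at most $C(D+nK(0))/R$.

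It remains to bound the compensator of the first term together with the time derivative of $p$. Form $\tilde z$ with the blocks of the currently hot sites. Edges touching no block are open, and $-\sum_e\nabla p\,\nabla(\tilde z^2)=\ip{\Delta p}{\tilde z^2}$. So the rate in question is at most
\[
\mu\ip{\Delta p}{\tilde z^2-z^2}+\sum_B\|B\|^{1/3}\max_{B\cup\partial B}|\nabla p|\sum_{e\subset B\cup\partial B}\sqrt{q(e)} .
\]
By Cauchy--Schwarz, its integral is at most $C\Err+C\sqrt{D\,\Err}\le C\Err/\eps+c\eps D$, with $c$ as small as we like. The multiples of $N$ coming from $D$ are absorbed by the loss $-N$.
\end{proof}

If $t-s\le1/d$, then $p_{t-s}\ge cK(\cdot-x)$. So a union bound over a grid of terminal times $t$ bounds $K*z_s^2$ for all $s$.

The error in Lemma \ref{point} is of the order of the density of the obstacles. Averaging in time removes this limitation. Let $\omega$ be the probability kernel proportional to $e^{-|x|_1/\sqrt T}$.

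\begin{lemma}\label{avg}
Let $L\ge d^{100}$, $s_0=T^{1/3}$ and $v=V(s_0)+T^{-1/100}$. With probability at least $1-\exp(-T^{1/100})$, the following hold.
\begin{enumerate}[(a)]
\item $\omega*z_s^2\le e^{Cd}v$ everywhere, for all $s\in[s_0,T]$.
\item Suppose that $O[s_0,T]$ is $(M,R,L^{-10})$-sparse, where $R\le T^{1/100}$, and form $\tilde z_s$ with the blocks of $O[s_0,s]$. Then
\[\frac1T\int_{s_0}^TK*(\tilde z_s^2+q_s)\,ds\le Cv\quad\text{everywhere.}\]
\end{enumerate}
\end{lemma}

\begin{proof}
By finite speed and Hoeffding's inequality, the average of $z_{s_0}^2$ over every cube of side $T^{2/5}$ is at most $v$. Hence $\ip\psi{z_{s_0}^2}\le2v$ for all $\psi\ge0$ with $\|\psi\|_1\le1$ and $\|\nabla\psi\|_1\le Cd/\sqrt T$.

(a) Completing the square in \eqref{jump} shows that the drift of $\omega*z_s^2(x)$ is at most $Cd/T$ times its value. Its martingale part is at most $1/T$ by \eqref{mart}, because $\omega\le C^dT^{-d/2}$. Apply Gronwall's lemma.

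(b) Fix $x$ and let $\psi_s=\frac1T\int_0^{T-s}p_u\,du$. Then
\[\partial_s\psi=-p_{T-s}/T,\qquad\mu\Delta\psi=(p_{T-s}-p_0)/T,\qquad\psi\le C/T.\]
Let $\psi'$ equal $\psi(x_B)$ on $N[B]$ for each block $B$, and $\psi$ elsewhere. Consider $Y_s=\ip{\psi'_s}{z_s^2}$. An edge with $\nabla\psi'\ne0$ touches no block, so it is open and $z=\tilde z$ on it. Thus the first term in \eqref{jump} has drift $-\mu\sum_e\nabla\psi'\,\nabla(\tilde z^2)$.

In this sum we replace $\psi'$ by $\psi$. The error from a block $B$ is at most
\[\|B\|^{1/3}\max_{B\cup\partial B}|\nabla\psi|\;\max_{\partial B}|z|\sum_{e\subset\partial B}\sqrt{q(e)},\]
and we absorb the last factor into the second term of \eqref{jump}. Put $H=K*G(\cdot-x)$. We have $I(\psi)\le H/T$, $p_{T-s}\le H$ and $\partial_s\psi'\le0$. So the drift of $Y$ is at most
\[
-\frac1T\ip{p_0}{\tilde z^2}-c\ip\psi q+\frac CT\sum_B\|B\|\max_{\partial B}H\tilde z^2 .
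\]
Apply \eqref{sparse} to $F=\sqrt H\,\tilde z$, and use \eqref{ext} with the slowly varying weight $H$. This bounds the last sum by $CL^{-10}\ip H{\tilde z^2+\frac Rdq}$.

The process $Y$ also jumps when a block grows. By \eqref{sparse} and the first bound in \eqref{kernel}, these jumps add up to at most $Cd/\sqrt T$. By \eqref{mart} with $\alpha=cT$ and $n=\sqrt T$, the martingale part is at most half of the dissipation term plus $C/\sqrt T$. Finally, $\Delta K\ge-CdK/R$ implies $\psi_s\ge cRp_0/(dT)$ for $s\le T-R/d$.

Let $X$ be the maximum over all sites of $\frac1T\int_{s_0}^TK*(\tilde z^2+\frac Rdq)\,ds$. Integrating, and using $Y_{s_0}\le Cv$ and $\|G\|_1\le CdL$, we obtain $X\le Cv+CdL^{-9}X$. Hence $X\le Cv$.
\end{proof}

\section{No large obstacles up to time $\exp(d^A)$}\label{peierls}

\begin{proposition}\label{bridge}
Fix $A$ and $A'$, and let $M=d^{2A+2}$. There is $R\le d^C$ such that for large $d$ and $d\le L\le d^A$, the following holds on $\T_T$ with probability at least $1-e^{-M/2}$. The set $O[\tau_2,T]$ is $(M,R,d^{-A'})$-sparse, and $K*z_t^2\le d^{-A'}$ everywhere for all $t\in[\tau_2,T]$.
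\end{proposition}

\begin{proof}
Put $\varrho=d^{-A'-A-3}$, $\sqrt R=d^2(dM)^{30}/\varrho$ and $J=10^{12}/\mu$. Then fix $r_0$ large, and $r\gg r_0$. Let $\Pi$ be the kernel of simple random walk, so that $\Pi^{r_0}\le Cd^{-r_0/2}$. In this proof, $f$ and $q$ stand for $f^\delta$ and $q^\delta$. Note that $T|\T_T|=e^{o(M)}$.

Let $\Gamma_t$ be the smallest set containing $O[\tau_2,t]$ such that every site outside has at most $\sqrt d$ neighbors in it. We build it by adding one site at a time. Sites added because of their neighbors are called \emph{filled}. Let $\sigma$ be the first time in $[\tau_2,T]$ at which one of the following conditions fails.
\begin{enumerate}[(i)]
\item All $r$-clusters of $\Gamma_t$ have fewer than $M$ sites.
\item $\Pi^{r_0}z_t^2\le\delta^2/4$ everywhere.
\item $\int_{\tau_2}^tq_s(y)\,ds<M^2$ for all $y\in\Gamma_t$.
\end{enumerate}
We show that there is no such time, outside an event of probability $e^{-M/2}$.

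\medskip\noindent\emph{Step 1: consequences of (i).}
A ball of radius $r_0+1$ meets at most one $r$-cluster. Therefore
\begin{equation}\label{hit}
\Pi^{r_0}(x,N[\Gamma])\le CdMd^{-r_0/2}\quad\text{for all }x.
\end{equation}
Moreover, $F(x)^2\le2\Pi^{r_0}F^2(x)+2r_0^2\sum|\nabla F|^2$, where the sum is over the edges within distance $r_0$ of $x$. The balls used for different $r$-clusters are disjoint. So $\Gamma$ is $(M,R,\varrho)$-sparse if $r_0$ is large.

By Lemmas \ref{conc} and \ref{var}, $\Pi^{r_0}z_{\tau_2}^2\le d^{-A'-1}$ everywhere. Since $K\le2K*\Pi^{r_0}$, Lemma \ref{point} with $n=M$ and $\eps=1$ gives $K*z_t^2\le d^{-A'}$ up to time $\sigma$.

Next let $S=d^{10}R^2$, and consider $P_{t-s}\Pi^{r_0}z_s^2(x)$ for $\max(\tau_2,t-S)\le s\le t$. Its initial value is $o(1)$, because $\|P_S-P_S*K\|_1=o(1)$. Only blocked edges contribute a positive drift, which is at most $Cd^2Md^{-r_0/2}$ by \eqref{hit}. The jumps are at most $Cd^{-r_0/2}$, and the predictable variation is at most $CSd^{1-r_0/2}$. For large $r_0$ the process thus stays $o(1)$, by \eqref{mart}. Using a grid of terminal times, we see that (ii) does not fail at $\sigma$.

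\medskip\noindent\emph{Step 2: an energy estimate.}
Let $\gamma$ be a deterministic $r$-connected set of at most $2M$ sites. There are at most $d^{3rM}$ such sets. Let $U_j$ be the layers around $\gamma$, and $U=U_{J+1}$. Then $|U|\le d^{2A+J+4}$, and $U$ lies within distance $r/4$ of $\gamma$. Let $\sigma_\gamma$ be the minimum of $\sigma$, $T$, and the first time at which $\Gamma\setminus\gamma$ has a site at distance less than $r$ from $\gamma$. We claim that
\begin{equation}\label{energy}
\int_{\tau_2}^{\sigma_\gamma}\Big(\sum_{x\in U}q(x)+d\sum_{x\in U\setminus\Gamma}f(x)^2\Big)dt\le Md^{1/8},
\end{equation}
except with probability $2\exp(-Md^{1/9})$. It then holds for all $\gamma$ simultaneously.

Let $\nu=\mu/(100r_0^2)$. Let $w(x)$ be the probability that a random walk from $x$, killed with probability $\nu$ at each step, hits $U$. Then
\[w=1\text{ on }U,\qquad\Pi w\le\frac w{1-\nu},\qquad w\le\sum_{j\ge0}(1-\nu)^j\Pi^j\mathbf 1_U .\]
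Let $x\notin\Gamma$. By (ii) and the definition of $\Gamma$, a walk of $r_0$ steps from $x$ avoids $\Gamma$ and ends at a zero of $f$ with probability at least $\frac12$. Such a walk uses only open edges. Apply Cauchy--Schwarz along it and use $\Pi^jw\le2w$ for $j\le r_0$. This gives
\begin{equation}\label{kill}
d\sum_{x\notin\Gamma}w(x)f(x)^2\le2r_0^2\sum_{x\notin\Gamma}w(x)q(x).
\end{equation}
Put $\Gamma'=\Gamma\setminus\gamma$ and $\Psi=\sum_{x\notin\Gamma'}w(x)f(x)^2$. Growth of $\Gamma'$ only lowers $\Psi$. We bound the drift of $\Psi$ by \eqref{conv}, using three facts: $w$ is constant on $N[\gamma]$; all but $\sqrt d$ edges at a site $x\notin\Gamma$ are open and avoid $\Gamma$; and $f(y)^2\le2f(x)^2+2q(xy)$ on open edges. The drift is at most
\[
3\nu d\sum_{x\notin\Gamma}wf^2-\frac\mu2\sum_{x\notin\Gamma'}wq+\sum_{y\in\Gamma'}\sum_{x\sim y}w(x)q(xy).
\]
By \eqref{kill}, the first term is at most half of the second in modulus. The set $N[\Gamma']$ is at distance more than $r_0$ from $U$, so by \eqref{hit} its $w$-mass is at most $CdM|U|d^{-r_0/2}$. By (iii), the time integral of the third term is then at most $1$ if $r_0$ is large.

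A ring on $xy$ changes $\Psi$ by at most $\sqrt{q(xy)}$ times the $w$-mass of its endpoints outside $\Gamma'$. So \eqref{mart}, with a small constant $\alpha$, gives
\[\int\sum_{x\notin\Gamma'}wq\,dt\le C\big(\Psi_{\tau_2}+Md^{1/9}\big).\]
By Lemma \ref{multi}, $\Psi_{\tau_2}\le Md^{1/9}$. Together with \eqref{kill}, this proves \eqref{energy}.

If (i) holds at $\sigma$, then \eqref{energy} for the $r$-clusters of $\Gamma_\sigma$ shows that (iii) holds as well.

\medskip\noindent\emph{Step 3: condition (i) does not fail.}
Suppose that adding a site $x$ at time $\sigma$ creates the first $r$-cluster with at least $M$ sites. Let $\gamma$ consist of $x$ and some of the previous $r$-clusters that it joins, chosen so that $M\le|\gamma|\le2M$. We include the one containing the neighbors of $x$ in $\Gamma$, if there are any.

By Lemma \ref{multi}, no $r$-connected set of at most $2M$ sites contains $M/r$ sites that are hot at time $\tau_2$. By Lemma \ref{small}(a), $\gamma$ has only $o(M)$ filled sites. Hence $\sigma>\tau_2$, so $x$ has a neighbor in $\Gamma$, and $\sigma_\gamma=\sigma$. Each connected component of $\gamma$ contains a site that was hot at time $\tau_2$. So $\gamma$ has at most $M/r$ connected components. Counting spanning trees, there are at most $d^{5M}$ such sets. It suffices to exclude each of them with probability $1-Cd^{-10M}$.

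By Lemma \ref{multi} we may assume $\sum_Uf_{\tau_2}^2\le M/J$. Consider two sums over the rings in $[\tau_2,\sigma_\gamma]$.
\begin{itemize}
\item The \emph{inflow} is the sum of $f(y)^2$ over all rings between $U_j$ and a site $y\notin U_j$, for $1\le j\le J$.
\item A ring is \emph{warm} if both endpoints have $|z|\ge0.15$, and one of them lies in $\gamma\setminus\Gamma$ and has at most $d^{1/8}$ neighbors in $\gamma$. The second sum is the number of warm rings.
\end{itemize}
By Lemma \ref{small}, both compensators grow at rate at most $Cd^{1/8}\sum_{U\setminus\Gamma}f^2$. By \eqref{energy} they are at most $CMd^{-3/4}$. By \eqref{poi} we may therefore assume that both sums are at most $20M$. Choose a layer $U_j$ with inflow at most $20M/J$. By \eqref{conv}, the total $\delta$-cost of the rings inside $U_j$ is at most $21M/(\mu J)$.

Now discard from $\gamma$ the filled sites, those with more than $d^{1/8}$ neighbors in $\gamma$, those with $|z_{\tau_2}|>0.2$, and those involved in more than $400$ warm rings. At least $M/2$ sites remain. At each of them, $|z|$ rises from $0.2$ to above $0.25$ while the site is outside $\Gamma$. Every ring that raises $|z|$ to a value above $0.2$ is either warm or raises $|f|$ by at least $0.05$. So some ring at the site has cost at least $(0.05/400)^2>10^{-8}$. The total cost inside $U_j$ is thus at least $10^{-9}M$, a contradiction.
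\end{proof}

\section{Decay of the mean deviation}\label{decay}

Let $L_0=d^{1000}$. For $L\ge L_0$ put $T_*=E_{5/6}$. Our induction hypothesis is:
\begin{quote}
$\mathbf H(T)$: \ With probability at least $1-\exp(-L^{1.3})$, the set $O[T_*,T]$ on $\T_T$ is $(E_{0.85},E_{0.86},L^{-10})$-sparse.
\end{quote}
By Proposition \ref{bridge}, it holds for $L_0\le L\le L_0^2$. We use without comment that for $L\ge L_0$, the quantity $E_{\alpha+0.005}$ exceeds $E_\alpha^{\,d^4}$.

\begin{proposition}\label{mean}
Let $\log\bar T\ge L_0$, and suppose that $\mathbf H(T)$ holds whenever $e^{L_0}\le T\le\bar T$. Then on $\Z^d$,
\[a(t)\le\exp\big(-(\log t)^{0.97}\big)\qquad\text{for }\exp(d^{200})\le t\le\bar T.\]
\end{proposition}

\begin{proof}
Let $k_0=d^{100}$, $t_k=\exp(k^{1.02})$ and $\alpha_k=2^{k_0-k}$. It suffices to show $a(t_k)\le\alpha_k$ for $k\ge k_0$, as long as $t_k\le\bar T$. This is trivial for $k_0$. Assume it up to $k$, put $T=t_{k+1}$ and $\alpha=\alpha_k$, and work on $\T_T$. Every fixed negative power of $T$ is $o(\alpha)$, uniformly in $k$ as $d\to\infty$. Set
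\[
(M,\,g,\,s_*)=\begin{cases}\big(d^{2002},\ (dML_0)^{-100},\ \tau_2\big)&\text{if }L\le L_0,\\ \big(E_{0.85},\ 1/E_{0.9},\ T_*\big)&\text{if }L>L_0,\end{cases}
\qquad l=g^{10}\sqrt{t_k}.
\]
Outside an event of probability $T^{-2}$, the following two statements hold: the clusters of $O[s_*,T]$ have at most $M$ sites, and during $[t_k,T]$ the average of $z^2$ over every cube of side $l$ is at most $g^3$. For $L\le L_0$ this follows from Proposition \ref{bridge}. For $L>L_0$ it follows from $\mathbf H(T)$ and Lemma \ref{avg}(a), where $v\le1/E_{0.96}$ by the earlier steps of the induction.

We form $\tilde z$ with the blocks of the currently hot sites. At times when some hot cluster has more than $M$ sites, we use no blocks. The exceptional event contributes $o(\alpha)$ to all estimates below. Choose $s_0\in[t_k,2t_k]$ with $\E q_{s_0}(0)\le C\alpha/t_k$. Steps 1 and 2 refer to time $s_0$.

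\medskip\noindent\emph{Step 1: $\Prob(|\tilde z(0)|\ge g/4)=o(\alpha)$.}
Let $F=\min\big(1,(8|z|/g-1)_+\big)$. In each cube of side $l$, the function $\tilde F$ vanishes on at least half of the sites. The Poincar\'e inequality in these cubes and \eqref{ext} give
\[\E\tilde F(0)^2\le Cl^2(dM)^{10}g^{-2}\,\E q(0)+o(\alpha)=o(\alpha).\]

\medskip\noindent\emph{Step 2: $\Prob(|z(0)|>g)\le(C\kappa+o(1))\alpha$.}
Here $\kappa$ is as in Lemma \ref{kappa}, and $C$ does not depend on it. Let $y\in[T^{-1/5},g]$ be dyadic. On each cluster $\Cl$ of $O[s_*,T]$, the sum of $\phi_y(z)$ does not increase in time. So $\Cl$ has at most $\min(M,\sum_\Cl\phi_y(z_{s_*}))$ sites with gap at most $y$. Their hull has at most $\sum_\Cl\xi_y$ sites, where
\[
\xi_y(x)=\phi_y(z_{s_*}(x))\,\min\Big(M,\sum_{\mathrm{dist}(x',x)\le2M}\phi_y(z_{s_*}(x'))\Big)^{1/(d-1)}.
\]
We claim that $\E\xi_y\le3\kappa y$. If $L\le L_0$, the second factor is at most $2$. If $L>L_0$, it exceeds $2$ only if the inner sum does. By finite speed, this requires two sites with initial gap at most $2y$ within distance $3M$. The probability of that is at most $(4y(7M)^d)^2=o(y/M)$, which proves the claim.

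Let $Q$ be the cube of side $T^{1/(10d)}$ around the origin, and let $Q'$ be $Q$ enlarged by $10M$ in every direction, so that $|Q'|\le2|Q|$. By finite speed, the average of $\xi_y$ over $Q'$ has variance at most $T^{-1/20}$. By Markov's inequality, $\sum_{e\subset Q'}\sqrt{q(e)}\le T^{-1/5}$, except with probability $T^{-1/4}$. On this event $\tilde z$ oscillates by at most $T^{-1/5}$ on $Q$ and on the boundaries of the blocks meeting $Q$.

Suppose also that $|\tilde z(0)|<g/4$, and let $y$ be the least dyadic number above $|\tilde z(0)|+2T^{-1/5}$. By Lemma \ref{screen}, at most $\sum_{Q'}\xi_y$ sites of $Q$ have $|z|>g$. There are fewer than $L$ possible values of $y$. Taking expectations and using Step 1,
\[\Prob(|z(0)|>g)\le C\kappa\,\E\min(|\tilde z(0)|,g)+o(\alpha).\]
The origin lies in a block with probability at most $CM\alpha$. Hence $\E\min(|\tilde z(0)|,g)\le\alpha+CgM\alpha+o(\alpha)\le2\alpha$.

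\medskip\noindent\emph{Step 3: smoothing.}
Let $u=\chi(z)$, where $\chi(z)=z$ for $|z|\le g$, $\chi(z)=0$ for $|z|\ge2g$, and $|\chi''|\le C/g$. Then $|z-u|\le C(|z|-g)_+$. By Step 2 and convexity, $\E|z_s-u_s|\le(C\kappa+o(1))\alpha$ for all $s\ge s_0$.

A successful ring on $xy$ changes $u(x)$ by $\mu(u(y)-u(x))$ plus a remainder. The remainder is dominated by the loss at this ring of a convex function $\phi\le C(|z|-g)_+$ with $\phi''\ge|\chi''|$. So the drift of $u$ can be written as
\[\mu\Delta u+\mu\Delta(\tilde u-u)+\mathrm{div}\,j+\rho,\qquad j=\mu\big(\nabla u\,\mathbf 1_{\rm open}-\nabla\tilde u\big),\]
where $\int_{s_0}^\infty\E|\rho|\,ds\le(C\kappa+o(1))\alpha$. We apply Duhamel's formula on $[s_0,t]$, take $L^1$ norms at the origin, and average over $t\in[T/2,T]$. Besides $\rho$ there are three error terms.
\begin{itemize}
\item We have $\E|\tilde u-u|\le CgM\alpha$. By \eqref{kernel}, this term contributes at most $CdLgM\alpha=o(\alpha)$.
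\item The current $j$ vanishes on edges touching no block. By Cauchy--Schwarz,
\[\E|j|\le(dM)^{10}\sqrt\alpha\,\big(\E|\nabla u|^2\mathbf 1_{\rm open}\big)^{1/2}.\]
The convex function with second derivative $\mathbf 1_{[-2g,2g]}$ is at most $2g|z|$, and it loses at least $c|\nabla u|^2$ at each successful ring. Hence $\int_{s_0}^\infty\E|\nabla u|^2\mathbf 1_{\rm open}\,ds\le Cg\alpha$. The contribution of $j$ is at most
\[CdT^{-1/2}\int_{s_0}^T\E|j|\,ds\le(dM)^{12}\sqrt g\,\alpha=o(\alpha).\]
\item The martingale term has variance at most $C\int\|P_{t-s}\|_2^2\,\E q_s(0)\,ds$. On average over $t$ this is at most $C/T$.
\end{itemize}
Since $a$ is non-increasing, we conclude that
\[a(T)\le\max_{T/4\le s\le T}\E|P_sz_{s_0}(0)|+(C\kappa+o(1))\alpha .\]

\medskip\noindent\emph{Step 4: conservation of mass.}
The difference $z_{s_0}-z_0$ is the divergence of a flux, whose mean modulus on an edge $e$ is at most $\int_0^{s_0}\E\sqrt{q(e)}\,ds$. For $k_0\le i\le k$, the convex function with second derivative $1/(|z|+\alpha_i)$ is at most $Ck|z|$. It loses at least $cq(xy)/(|z(x)|+|z(y)|+\alpha_i)$ at a ring on $xy$. By Cauchy--Schwarz,
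\[\int_{t_i}^t\E\sqrt{q(e)}\,ds\le C\alpha_i\sqrt{kt}.\]
Summing over the intervals $[t_i,t_{i+1}]$ bounds the mean flux by $C\alpha\sqrt{kt_k}$. So for $s\in[T/4,T]$,
\[\E|P_sz_{s_0}(0)|\le\|P_s\|_2+Cd\alpha\sqrt{kt_k/T}=o(\alpha),\]
because $T/t_k\ge\exp(k^{0.02})$. If $\kappa$ is small and $d$ is large, we get $a(T)\le\alpha/3$ on the torus, and hence $a(T)\le\alpha_{k+1}$ on $\Z^d$.
\end{proof}

\section{The surviving extremists}\label{extremists}

In this section and the next, $L\ge L_0$, $M=E_{0.85}$, $R=E_{0.86}$, and
\[
R_1=E_{0.87},\quad D=E_{0.88},\quad\ell=E_{0.89},\quad b=\frac1{E_{0.9}},\quad\lambda_0=\frac1{E_{0.5}},\quad k=L^{0.41},\quad m=L^{0.42}.
\]
An \emph{extremist} is a site with initial gap at most $b$. We write $Q(x,\rho)$ for the cube of radius $\rho$ around $x$. The hull of $k$ sites has at most $m$ sites.

We call the clocks \emph{regular} if every edge rings between $1$ and $3L^2$ times in each time interval of length $L^2$, and no chronological path makes $20du$ steps in a time $u\ge L^2$. On tori of side at most $\exp(2L^{1.2})$ and up to time $\exp(L^{1.2})$, this fails with probability at most $\exp(-L^{1.9})$. We assume it from now on.

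\begin{definition}
Let $\eps_0=\exp(-T^{0.6})$. A site $x$ is \emph{good} if the following hold.
\begin{enumerate}[(G1)]
\item $Q(x,20\ell)$ contains at most $k$ extremists.
\item If there is no extremist within distance $R_1$ of $x$, then $|z_t(x)|\le\lambda_0$ for all $t\in[T/2,T]$.
\item There are a set $W$ of at most $k$ sites, with hull $Z$, and a time in $[T/2,T]$ at which:
\begin{itemize}
\item all sites of $W$ have gap at most $b$, and $|z|\le b$ on $Q(x,\ell)\setminus Z$;
\item all edges from $Z$ to $Q(x,\ell)\setminus Z$ are blocked;
\item every edge inside $Z$ has either $|\nabla z|\le\eps_0$ or $|\nabla z|>\theta+2m\eps_0$.
\end{itemize}
\end{enumerate}
\end{definition}

The last requirement says that $Z$ stays frozen until it is disturbed from outside.

\begin{proposition}\label{good}
Suppose that $\mathbf H(t)$ holds for $e^{L_0}\le t\le T$. Then all sites of $\T_T$ are good with probability at least $1-3\exp(-L^{1.3})$.
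\end{proposition}

\begin{proof}
Condition (G1) fails somewhere with probability at most $|\T_T|(2b(41\ell)^d)^k\le\exp(-L^{1.31}/3)$. We work on the events of $\mathbf H(T)$ and Lemma \ref{avg}. By Proposition \ref{mean}, $v\le1/E_{0.96}$. Declare the extremists pure at time $0$, and all other sites impure.

\medskip\noindent\emph{Step 1: during $[T_*,T]$, impure sites have gap at least $b^2$.}
Otherwise follow the path of Lemma \ref{trace} backwards. While it has met at most $k$ losses of purity, its gap is below $b^2\mu^{-k}<b$. So it stays in one cluster of $O[T_*,T]$ down to time $T_*$, and within distance $3M$ of its starting point down to time $0$. By (G1) it cannot meet more than $k$ losses of purity. It therefore ends at an impure site with initial gap less than $b$, which is impossible.

\medskip\noindent\emph{Step 2: quiet times.}
Fix $x$. Call a time in $[T/8,T]$ \emph{quiet} if $\sum_{Q(x,20\ell)}(\tilde z^2+q)\le1/E_{0.94}$, with $\tilde z$ as in Lemma \ref{avg}(b). By that lemma, the other times have measure at most $T/100$. By Lemma \ref{screen} and Step 1, at a quiet time
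\begin{equation}\label{quiet}
|z|\le b^2\text{ on }Q(x,10\ell),\text{ outside the hull of the pure sites.}
\end{equation}

\medskip\noindent\emph{Step 3: proof of (G2).}
A cluster of $O[T_*,T]$ that has no hot site at some time has none later. Using quiet times in $[T/8,T/4]$, we see that $O[T/4,T]$ lies within distance $3M$ of the extremists. The clusters near one extremist have total weight at most $R$. Suppose that no extremist is within distance $R_1$ of $x$. By (G1) and \eqref{kernel}, the set $O[T/4,T]$ has
\[\Err(x)\le d^{Cd}Rk\,\big(R_1^{-d}+L\ell^{-d}\big)\le R_1^{-d/2}.\]
For $t\in[T/2,T]$ we have $p_{t-T/4}\le d^{Cd}\omega(\cdot-x)$. So $\ip{p_{t-T/4}}{z_{T/4}^2}\le1/E_{0.95}$ by Lemma \ref{avg}(a). Now apply Lemma \ref{point} with $s_0=T/4$, $\eps=1/R$ and $n=L^2$. It gives $K(0)z_t(x)^2\le CK(0)L^2/R$ for all $t\in[T/2,T]$, which implies (G2).

\medskip\noindent\emph{Step 4: proof of (G3).}
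If $\theta\ge\frac34$, the set in Lemma \ref{screen} is empty at a quiet time, and we take $W=\emptyset$. Let $\theta<\frac34$. Then pure sites of opposite signs never interact, so all pure sites have gap at most $b$.

Let $B$ be a block of the set of extremists, and let $Z_t\subseteq B$ be the hull of its pure sites at time $t$. This set decreases. Call a ring \emph{internal} if both endpoints are in $Z_{t-}$. A successful ring on an edge leaving $Z_{t-}$ removes its inner endpoint from that set. So the values on $Z_t$ are determined by $z_0|_B$ and the successful internal rings, and these rings have total $0$-cost at most $m/\mu$.

A \emph{switch} is a pair of consecutive internal rings on one edge, exactly one of which is successful. Either the successful one has cost at least $\frac1{16}$, or $|\nabla z|$ changes by at least $\frac14$ in the at most $12dL^2$ rings at the endpoints in between. In both cases some internal ring has cost at least $L^{-5}$. So there are at most $L^7$ switches.

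Given the clocks, there are thus at most $\exp(L^{10})$ possibilities for $B$ and the list of successful internal rings up to a time $t\le T$. For each possibility, $\nabla z$ on an edge is a fixed linear form in at most $m$ initial values. It can be close to $\pm\theta$ only if some coefficient is at least $1/(2m)$ in modulus, and then it has density at most $2m$. By a union bound, except with probability $e^{-\sqrt T/2}$,
\begin{equation}\label{margin}
\big||\nabla z_t(e)|-\theta\big|>e^{-\sqrt T}\qquad\text{for all }B,\ t\le T\text{ and }e\subset Z_t .
\end{equation}

Choose a quiet time $s\ge T/2$ such that, in the blocks meeting $Q(x,\ell)$, there is no switch and no change of $Z_t$ during $[s-T^{0.9},s]$. In this period each internal edge is successful either at all of its rings or at none. Consider a connected component of the successful edges. If its cost in a time interval of length $L^2$ is $\zeta$, its values at the start of the interval differ by at most $13dmL^2\sqrt\zeta$. So its empirical variance drops by a factor $1-L^{-10}$ in each such interval. Hence, during $[s-L^2,s]$, its values are within $\exp(-T^{0.8})$ of their mean.

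At time $s$, every other internal edge therefore has $|\nabla z|>\theta-4\exp(-T^{0.8})$. By \eqref{margin}, it has $|\nabla z|>\theta+e^{-\sqrt T}$. Let $W$ consist of the pure sites of these blocks at time $s$. By \eqref{quiet}, the edges from its hull to the rest of $Q(x,\ell)$ have $|\nabla z|\ge\frac14$. They are blocked because $s$ is quiet. This proves (G3).
\end{proof}

\section{Strong consensus}\label{strong}

Let $T'=\exp(L^{1.2})$, so that $T'_*=T$. We now work on $\T_{T'}$ up to time $T'$. Extremists and good sites are still defined with respect to $T$. Call an extremist $h$ \emph{well placed} if all sites of $Q(h,10\ell)$ are good. We use the levels $\lambda=i\lambda_0$ with $1\le i\le L^2$.

By \eqref{poi}, except with probability $\exp(-L^{1.9})$, the following holds for all these levels and all cubes $Q$ of radius $\ell$: the integral of $\sum_{e\subset Q}q^\lambda(e)$ over $[T/2,T']$ is at most $2L^2$ plus twice the corresponding $\lambda$-cost. We assume this from now on.

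The next lemma says that the energy stored in an extremist cannot be collected cheaply.

\begin{lemma}\label{trap}
Let $h$ be well placed and $Q=Q(h,\ell)$. Suppose that the rings on edges touching $Q$ during $[T/2,T']$ have total $\lambda$-cost at most $D$. Then every $(\lambda+\lambda_0)$-component of $[T,T']$ with an initial site within distance $R_1$ of $h$ stays in $Q$.
\end{lemma}

\begin{proof}
Write $f=f^\lambda$ and $\eps=\lambda_0^2$. Let $s_0$ and $Z$ be the time and the hull given by (G3) for $h$.

\medskip\noindent\emph{A shell without blocked edges.}
Suppose that an edge of $Q$ not touching $Z$ is blocked at some time after $s_0$. Look back from the first such time to the last ring of the edge, or to $s_0$. As for the switches above, we find a ring at one of its endpoints with $\lambda$-cost at least $L^{-5}$. So there are at most $D^2$ such edges. Hence there are cubes $Q_1\subset Q_2\subset Q_3\subset Q$ centered at $h$, with radii $\rho\ge\ell/2$, $\rho+D^4$ and $\rho+2D^4$, such that $Q_3\setminus Q_1$ meets neither these edges nor $Z$. We discard the blocks of $Z$ outside $Q_1$.

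\medskip\noindent\emph{The frozen part.}
Declare $Z$ pure at time $s_0$, and all other sites impure. Divide $Z$ into the classes connected by edges with $|\nabla z_{s_0}|\le\eps_0$. By (G3), pure sites of different classes never interact, and every pure site stays within $m\eps_0\le b$ of its value at time $s_0$. Let $U_t$ be the set of sites that are pure at time $t$ and had gap at most $\lambda+2\lambda_0$ at time $s_0$. Let $Z_t$ be its hull. Then $Z_{s_0}=Z$, and all sites of $Z_t$ are pure.

Call a time \emph{calm} if $\sum_{e\subset Q}q^\lambda(e)\le\eps^4$. The other times have measure at most $3D/\eps^4$. So we can divide $[s_0,T']$ by calm times $s_1<s_2<\cdots$ into intervals of length at most $D^2$. Within one interval, influence travels much less than $D^4$. A \emph{breach} in the interval starting at $s_i$ is a successful ring on an edge leaving $Z_{s_i}$. Let $n_i$ be the number of earlier intervals with a breach. We show by induction that at time $s_i$:
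\begin{enumerate}[(1)]
\item there is $\beta_i$ such that $|f-\beta_i|\le\eps$ on $Q_3\setminus Z_{s_i}$;
\item every edge leaving $Z_{s_i}$ is blocked, and its inner endpoint $x$ satisfies $\theta-|z_{s_0}(x)|\le\lambda+5\eps n_i$.
\end{enumerate}
For $i=0$ this follows from (G3), with $\beta_0=0$. By (2), the first breach in an interval involves an impure site and removes a site from $U_t$. Hence $n_i\le m$. Up to the first breach, $U_t$ does not change, and by the maximum principle
\begin{equation}\label{flat}
|f-\beta_i|\le\eps\quad\text{on }Q_2\setminus Z_{s_i}.
\end{equation}
Near the boundary of $Q_2$, this bound holds throughout the interval in any case.

\medskip\noindent\emph{Case 1: no breach.}
At time $s_{i+1}$, all edges of $Q_3$ not touching $Z_{s_i}$ are open, by \eqref{flat} and the choice of the shell. So (1) follows from calmness, \eqref{ext} and \eqref{res}. The edges leaving $Z_{s_i}$ still have $|\nabla z|\ge\frac14$, so they are blocked by calmness. This gives (2).

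\medskip\noindent\emph{Case 2: a breach.}
Let the first breach be on $xy$, with $x\in U_{s_i}$ and, say, $z(x)>0$. At time $s_i$ this edge was blocked. Since $\theta\ge\frac12$, we had $z(y)<0$, and so $\beta_i\le\eps$. Just before the breach,
\[z(y)\ge z(x)-\theta\ge-\lambda-5\eps n_i-b.\]
With \eqref{flat} we conclude that
\begin{equation}\label{low}
|\beta_i|\le(5n_i+1)\eps+b\le\lambda_0/4 .
\end{equation}
In particular, no impure site of $Q_3$ is hot at time $s_i$. By Lemma \ref{trace}, the impure sites of $Q_2$ have gap at least $\mu^m/4>\lambda+\lambda_0$ at time $s_{i+1}$. So at that time, every site of $Q_2$ with gap at most $\lambda+\lambda_0$ belongs to $U_{s_{i+1}}$.

It follows that on a blocked edge of $Q_3$ not touching $Z_{s_{i+1}}$, both endpoints have $|z|>\lambda+\lambda_0$. Thus $F=\min(|f|,\lambda_0)$ has zero gradient on such edges. By calmness, \eqref{ext} and \eqref{res}, $F$ oscillates by at most $\eps$ on $Q_3\setminus Z_{s_{i+1}}$. Comparing with the boundary of $Q_2$, we get
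\begin{equation}\label{after}
|f|\le|\beta_i|+2\eps<\lambda_0\quad\text{on }Q_3\setminus Z_{s_{i+1}}\text{ at time }s_{i+1}.
\end{equation}
So all edges there are open, and (1) follows as in Case 1. The edges leaving $Z_{s_{i+1}}$ have $|\nabla z|\ge\frac14$, so they are blocked. Their inner endpoints therefore satisfy
\[\theta-|z_{s_0}|\le\lambda+|\beta_i|+2\eps+b\le\lambda+5\eps(n_i+1),\]
which is (2).

\medskip\noindent\emph{Conclusion.}
Take the space-time points with $|z|>\lambda+\lambda_0$ that lie in $Z_{s_i}$ during intervals without a breach, and in $Q_2$ during intervals with a breach. This set is not joined to any other point above that level. Indeed, in intervals of the first kind no successful ring leaves $Z_{s_i}$. In intervals of the second kind, \eqref{flat}--\eqref{after} show that the sites near the boundary of $Q_2$ stay below the level, and that at both ends of the interval all points of $Q_2$ above the level lie in $Z_t$.

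It remains to see that this set contains all points of $Q_2$ above the level at time $T$. This is clear if $T$ lies in an interval with a breach. Otherwise, (G2) gives a zero of $f_T$ in $Q_2\setminus Z$, and then \eqref{flat} gives $|f_T|\le2\eps$ on $Q_2\setminus Z_T$.
\end{proof}

\begin{proposition}\label{step}
If $\mathbf H(t)$ holds for $e^{L_0}\le t\le T$, then $\mathbf H(T')$ holds.
\end{proposition}

\begin{proof}
Tile $\T_{T'}$ by boxes with sides between $T^{3/2}$ and $2T^{3/2}$. With regular clocks, the goodness of the sites in a box can be decided by running the model on the $T^{1.1}$-neighborhood of the box alone. By Proposition \ref{good}, this test fails with probability at most $4\exp(-L^{1.3})$. The tests for non-adjacent boxes are independent. So at most $3^dL$ boxes fail, except with probability $\exp(-L^2)$. Let $\mathcal B$ be the union of the cubes $Q(x,20\ell)$ over the sites $x$ that are not good. Then $|\mathcal B|\le T^{2d}$. By (G2), every site outside $\mathcal B$ with $|z_T|>\lambda_0$ is within distance $R_1$ of a well placed extremist.

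Call a component of $[T,T']$ \emph{small} if it fits in a cube of radius $\ell$, and \emph{large} otherwise. Let $N_i$ be the total number of initial sites of the large $i\lambda_0$-components. Put $n_0=k(3R_1)^d$.

Let $h$ be well placed and $\lambda=i\lambda_0$. By (G1) and (G2), the small $\lambda$-components touching $Q(h,\ell)$ have at most $n_0$ initial sites in total. The same holds for the $\lambda$-components of $[T/2,T]$ touching this cube. By Lemma \ref{comp}, their total cost is at most $2n_0/\mu\le D/2$. So Lemma \ref{trap} applies to $h$, unless the large $\lambda$-components have cost at least $D/2$ on the edges touching $Q(h,\ell)$.

The large components have total cost at most $N_i/\mu$, and each edge touches at most $k$ of these cubes. Therefore
\[N_{i+1}\le|\mathcal B|+(3R_1)^d\,\frac{2kN_i}{\mu D}\le T^{2d}+\frac{N_i}2 .\]
Since $N_1\le|\T_{T'}|\le2^{L^2-1}$, we get $N_{L^2}\le3T^{2d}$.

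Now apply the second part of Lemma \ref{comp} at the level $L^2\lambda_0\le\frac18$. The large components, and the small ones with an initial site in $\mathcal B$, make at most $T^{5d^2}$ sites hot. Call the set of these sites $O_1$. All other hot sites lie in the $5n_0$-neighborhood $O_2$ of the well placed extremists. It remains to check that $O_1\cup O_2$ is sparse with the parameters belonging to $T'$, namely
\[M'=\exp(L^{1.02}),\qquad R'=\exp(L^{1.032}),\qquad\varrho'=L^{-12}.\]
By (G1), the set $O_2$ has at most $E_{0.875}$ sites in any cube of radius $2\ell$. So the clusters meeting $O_1$ have at most $T^{6d^2}\le M'$ sites in total, and each other cluster has at most $E_{0.875}$ sites. By \eqref{res}, for any cube $Q\ni x$,
\[F(x)^2\le\frac2{|Q|}\sum_QF^2+Cd^2\sum_{e\subset Q}|\nabla F|^2 .\]
For the clusters meeting $O_1$, whose total weight is at most $(dM')^{30}$, we use cubes of radius $R'$. For the others we use cubes of radius $\ell$, which cover each site with total weight at most $D$. This gives \eqref{sparse}. The exceptional probabilities add up to at most $\exp(-L^{1.8})\le\exp(-(\log T')^{1.3})$.
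\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{bridge}, $\mathbf H(T)$ holds for $L_0\le L\le L_0^2$. By Proposition \ref{step}, it then holds for all $L\ge L_0$. So Proposition \ref{good} applies for all large $T$. The origin is within distance $R_1$ of an extremist with probability at most $2b(3R_1)^d$. By (G2) and finite speed, the model on $\Z^d$ satisfies
\[\Prob\Big(\sup_{T/2\le t\le T}|z_t(0)|>e^{-\sqrt{\log T}}\Big)\le\exp(-L^{0.89}).\]
Summing over the powers of two $T\ge t$ gives the estimate in the theorem. Almost sure convergence at the origin follows, and by translation invariance it holds at all sites.
\end{proof}

\section{Further research}\label{future}

The main open problem is the other half of the conjecture. For $\theta<\frac12$ one expects an extremist to survive forever with positive probability. On supercritical percolation clusters with $p<1$, H\"aggstr\"om and Hirscher \cite{HH} exclude strong consensus for small $\theta$. On the full lattice $\Z^d$ with $d\ge2$, we know of no proof for any $\theta>0$. Our induction does not apply there, because it needs the density of the surviving extremists to tend to zero.

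It would also be desirable to lower the dimension. The essential use of large $d$ is in Sections \ref{early} and \ref{peierls}, which start the induction. We expect that in any fixed dimension the later sections can be turned into a finite-size criterion for consensus. Verifying such a criterion on $\Z^2$ or $\Z^3$, for the uniform law and $\mu=\frac12$, would need a new idea.

Finally, weak consensus for the compass model of \cite{GHH} remains open for $d\ge2$. On the circle there is no substitute for \eqref{conv}, and a vortex supplies energy for as long as it exists, whereas an extremist has only a finite amount to release.

\end{document}
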